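\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Koszulness and unimodular coverings\\ for smooth toric varieties of Picard number four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\G}{\operatorname{G}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the section ring of every ample divisor on a smooth projective toric variety of Picard number at most four is Koszul, and that the polytope of every nef divisor is covered by unimodular simplices. The same holds for iterated toric bundles of such varieties.
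\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective toric $d$-fold and $L$ an ample divisor on $X$. The section ring $R(X,L)=\bigoplus_{k\geq0}H^0(X,kL)$ is called {\em Koszul} if its residue field has a linear free resolution. A Koszul ring is generated in degree one and has quadratic relations. Oda \cite{oda} asked whether $R(X,L)$ always has the first property, and Sturmfels \cite{sturmfels} conjectured that it then has the second. Two stronger questions are whether $R(X,L)$ is Koszul and whether the polytope of $L$ is a union of unimodular simplices (see \cite{bgt} and \cite{hpps} for these properties).

Koszulness is known for surfaces and for $kL$ with $k\geq d$ by Bruns-Gubeladze-Trung \cite{bgt}, for polytopes cut out by classical root systems by Payne \cite{payne}, and for smooth reflexive polytopes of dimension at most nine by Corey-Payne \cite{cp}. Curtis-Le-Lowen \cite{cll} obtained quadratic triangulations, hence both stronger properties, for towers of projective space bundles, and so for Picard number two. Oda's question is also settled for $3$-folds by Curtis-Liu \cite{cl} and for Picard number three by Robins \cite{robins}, after earlier work of Ikeda \cite{ikeda} on towers.

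In this paper, we answer both stronger questions affirmatively for Picard number at most four, in every dimension, and also for iterated toric bundles of such varieties (see Theorem \ref{main}). The main point is that one or two toric prime divisors can be subtracted from any nonzero nef divisor without losing nefness. We do not use the classification of Choi-Jang-Vall\'ee \cite{cjv}. We do not settle the questions for arbitrary $X$.

The paper is organized as follows. Section \ref{prep} contains three lemmas on extremal primitive relations. In Section \ref{nefsec}, we prove the result on nef divisors mentioned above. We apply it to unimodular coverings in Section \ref{coversec} and to free resolutions in Section \ref{koszulsec}.

\section{Extremal primitive relations}\label{prep}

In this section, we fix the notation and describe a nef divisor near the locus of an extremal ray. The ground field is $\C$. We refer to \cite{cls} for the standard facts on toric varieties.

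Let $X$ be a smooth projective toric variety of Picard number $\rho$, $\Sigma$ its fan and $\G(\Sigma)$ the set of primitive generators of the rays. We write $D_x$ for the toric prime divisor of $x\in\G(\Sigma)$, and put $D_J=\sum_{x\in J}D_x$. Divisors are identified with their classes in $\Pic(X)$. For a $1$-cycle $C$ and a divisor $E$, we put $C(E)=(E\cdot C)$ and $C(x)=C(D_x)$.

A {\em primitive collection} is a minimal subset $\{x_1,\ldots,x_m\}\subset\G(\Sigma)$ which generates no cone of $\Sigma$. Expanding its sum in the smallest cone containing it, we obtain its {\em primitive relation}
$$x_1+\cdots+x_m=a_1y_1+\cdots+a_ny_n\qquad(a_j\in\Z_{>0}).$$
The $x_i$ and the $y_j$ are distinct. We regard the relation as the class $C$ with $C(x_i)=1$, $C(y_j)=-a_j$ and $C(x)=0$ for the other $x$. These classes generate the Mori cone $\NE(X)$ (see Batyrev \cite{batyrev}). An {\em extremal class} is the primitive integral generator of an extremal ray of $\NE(X)$.

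\begin{Thm}[Reid {\cite[Theorem 2.4]{reid}}, see Casagrande {\cite[Theorem 1.5]{casagrande}}]\label{reid}
Every extremal class $C$ is a primitive relation as above. If $\sigma\in\Sigma$ contains all the $y_j$ and none of the $x_i$, then $\sigma$ and any $m-1$ of the $x_i$ generate a cone of $\Sigma$.
\end{Thm}

In particular, $C(x)\leq1$ for every extremal class $C$ and every $x$. So $L-D_x$ is nef whenever $L$ is ample, as observed by Musta\c{t}\u{a} \cite{mustata}.

\begin{Def}
A {\em cobasis} is the complement in $\G(\Sigma)$ of the set of generators of a maximal cone. A {\em base} of an extremal class $C$ is a subset $T\subset\G(\Sigma)$ on which $C$ vanishes, such that $T\cup\{x\}$ is a cobasis for every $x$ with $C(x)=1$.
\end{Def}

If $U$ is a cobasis, then $\{D_t\}_{t\in U}$ is a $\Z$-basis of $\Pic(X)$. We denote the coordinates of a divisor $E$ in this basis by $E_t$. Put
$$P(E)=\Big\{u\in\R_{\geq0}^{\G(\Sigma)}\ \Big|\ \sum u_xD_x=E\text{ in }\Pic(X)_{\R}\Big\}.$$
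This is the usual polytope of $E$. If $E$ is nef, then its coordinates in every cobasis are nonnegative, and these expansions are exactly the vertices of $P(E)$.

\begin{Lem}\label{base}
Let $C$ be an extremal class and $U$ a cobasis on which $C$ is nonnegative. Then $C(x)=1$ for exactly one $x\in U$, and $U\setminus\{x\}$ is a base of $C$. In particular, $C$ has a base.
\end{Lem}

\begin{proof}
The maximal cone of $U$ contains all the $y_j$ and at most $m-1$ of the $x_i$. Remove the $x_i$ from it and apply Theorem \ref{reid}. For the last assertion, take any maximal cone containing the $y_j$.
\end{proof}

\begin{Lem}\label{edge}
Let $T$ be a base of an extremal class $C$, and suppose $C(x)=1$ and $C(v)\leq0$. Take coordinates in $T\cup\{x\}$. Then there is $t\in T$ such that $(D_v)_t=1$ and $B-B_tD_v$ has nonnegative coordinates for every nef divisor $B$.
\end{Lem}

\begin{proof}
If $v\in T$, take $t=v$. Otherwise $v$ is a generator of the maximal cone of $U=T\cup\{x\}$. The maximal cone adjacent to it across the facet opposite to $v$ has the cobasis $U'=(U\setminus\{t\})\cup\{v\}$ for some $t\in U$. The invariant curve of this facet has degree $1$ on $D_v$ and $D_t$, and degree $0$ on the other divisors of $U$. So it is the function $E\mapsto E_t$, and $(D_v)_t=1$. Since $(D_v)_x=C(v)\leq0$, we have $t\neq x$. The coefficient of $D_v$ in the expansion of $B$ in $U'$ is $B_t$, and the other coefficients are nonnegative.
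\end{proof}

\begin{Lem}\label{three}
Let $B=n_1D_{x_1}+n_2D_{x_2}+n_3D_{x_3}$ be a nef divisor, where $x_1,x_2,x_3$ are distinct elements of a cobasis and $0\leq n_3<\min\{n_1,n_2\}$ $($we omit $x_3$ if $n_3=0)$. Then no extremal class $C$ satisfies $C(x_1)=C(x_2)=1$.
\end{Lem}

\begin{proof}
Suppose that $C$ does, and let $T$ be a base of $C$. Consider a partial sum $E=\sum_{i\in I}n_iD_{x_i}$ with $\{1,2\}\subset I$. Assume that, for each $i\in I$, we have $C(x_i)=1$ and $E$ has nonnegative coordinates in $T\cup\{x_i\}$. These expansions are distinct points of $P(E)$, whose $x_i$-coordinates are $C(E)=\sum_{j\in I}n_j$. Their average with the weights $n_i/C(E)$ is the given expression of $E$, because a point of $P(E)$ is determined by its coordinates outside $T$. Then the given expression of $B$ is not a vertex of $P(B)$, a contradiction.

So it suffices to find such an $E$. If $n_3=0$ or $C(x_3)=1$, take $E=B$. Otherwise take $E=B-n_3D_{x_3}$, and apply Lemma \ref{edge} with $x=x_1$ and $v=x_3$. The integer $B_t$ is nonnegative and congruent to $n_3$ modulo $n_2$, so $B_t\geq n_3$. Thus $E$ lies on the segment from $B$ to $B-B_tD_{x_3}$, and has nonnegative coordinates in $T\cup\{x_1\}$. The same holds for $x_2$.
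\end{proof}

\section{Nef divisors}\label{nefsec}

The following is the key to all our results.

\begin{Prop}\label{key}
Suppose $\rho\leq4$, and let $B\neq0$ be a nef divisor on $X$. Then there is $J\subset\G(\Sigma)$ with $1\leq\#J\leq2$ such that every extremal class $C$ satisfies $C(D_J)\leq1$, and $C(D_J)\leq0$ if $C(B)=0$.
\end{Prop}

We may assume that $B$ is primitive in $\Pic(X)$. Until the end of the proof, we suppose that no such $J$ exists. Let $\F$ be the set of extremal classes which vanish on $B$. Since no set with one element works,
\begin{equation}\label{cover}
\text{for every }x\in\G(\Sigma)\text{, there is }C\in\F\text{ with }C(x)=1.
\end{equation}

\begin{Lem}\label{support}
Every point of $P(B)$ has at least three nonzero coordinates.
\end{Lem}

\begin{proof}
It suffices to consider the vertices. By \eqref{cover}, $B$ is not a multiple of any $D_x$. Let $B=n_1D_{x_1}+n_2D_{x_2}$ be a vertex with $n_1,n_2>0$. Applying \eqref{cover} to $x_1$ and $x_2$, we see that $n_1$ and $n_2$ divide each other. So $n_1=n_2$, and $J=\{x_1,x_2\}$ works by Lemma \ref{three}.
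\end{proof}

Let $C\in\F$ and let $T$ be a base of $C$. The divisors $D_t$ $(t\in T)$ form a basis of $C^{\perp}$, and $B=\sum_{t\in T}B_tD_t$. By Lemma \ref{support}, we have $\#T=3$, $\rho=4$ and $B_t>0$ for all $t\in T$.

The restrictions of the elements of $\F\setminus\{C\}$ to $C^\perp$ generate a strictly convex cone. If it were contained in a ray, then by \eqref{cover} one of them would be positive on all of $T$, hence on $B$. Therefore $\F$ spans the $3$-dimensional space $B^\perp$. We regard $\F$ as the set of vertices of a polygon, namely a cross section of the face $\NE(X)\cap B^\perp$. Every nonzero effective toric divisor on which $\F$ vanishes is a positive multiple of $B$, and so gives a point of $P(B)$ with the same support.

Let $p$ and $q$ be the neighbors of $C$ in the polygon. On $C^\perp$, every other element of $\F\setminus\{C\}$ is a combination of $p$ and $q$ with positive coefficients. So \eqref{cover} gives
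\begin{equation}\label{neighbor}
C(x)=0\ \Longrightarrow\ p(x)=1\text{ or }q(x)=1.
\end{equation}

\begin{Lem}\label{shape}
After interchanging $p$ and $q$ if necessary, we have $T=\{a,a',s\}$, where $(p,q)(s)=(0,1)$ and
\begin{equation}\label{pair}
(p,q)(a)=(1,-c),\quad(p,q)(a')=(-b,1)\qquad(b,c\in\Z_{>0},\ bc>1).
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{neighbor}, we may assume that $q(a')=q(s)=1$ and $p(a')\leq p(s)$ for two elements $a',s\in T$. Since $q(B)=0$, the third element $a$ has $q(a)=-c<0$, and so $p(a)=1$. The function $cp+q$ is nonzero on $C^\perp$ and vanishes on $D_a$ and $B$. Hence it is negative on $a'$ and positive on $s$. This gives \eqref{pair} and $p(s)\in\{0,1\}$.

Both $p$ and $q$, and hence all elements of $\F$, are nonpositive on $D_a+D_{a'}$. Since $J=\{a,a'\}$ does not work, some extremal class takes the value $1$ on both $a$ and $a'$. If $p(s)=1$, then $p$ and $q$ do the same for the other two pairs in $T$. However, the nef divisors in $C^\perp$ form a $3$-dimensional cone, so one of them has three distinct positive coordinates in $T$. This contradicts Lemma \ref{three}.
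\end{proof}

Note that the existence of a pair as in \eqref{pair} is symmetric in $p$ and $q$. We say that an edge $\{p,C\}$ of the polygon is {\em marked} by $s\in\G(\Sigma)$ if $p(s)=C(s)=0$. In this case all the other elements of $\F$ are positive on $s$ by \eqref{neighbor}, so they take the value $1$ on $s$. By Lemma \ref{shape}, every vertex of the polygon lies on a marked edge.

Fix an edge $\{p,C\}$ marked by $s$. Let $q$ be the other neighbor of $C$, and $r$ the other neighbor of $q$. Take $a,a'$ with $C(a)=C(a')=0$ as in \eqref{pair}.

\begin{Lem}\label{marked}
The set $\{a,a',s\}$ is a base of $C$, and $B=bD_a+D_{a'}+(bc-1)D_s$.
\end{Lem}

\begin{proof}
The classes $p$, $C$ and $q$ vanish on the right hand side, so it gives a point of $P(B)$. This point is a vertex by Lemma \ref{support}. Hence $\{a,a',s\}$ lies in a cobasis, whose fourth element must belong to the primitive collection of $C$. Now apply Lemma \ref{base}. The two sides of the equality are proportional and primitive, so they coincide.
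\end{proof}

For $E\in C^\perp$, let $h(E)$ be its $a'$-coordinate in this base. Checking on $D_a$, $D_{a'}$ and $D_s$, we have
\begin{equation}\label{expand}
E=h(E)B+p(E)D_a+\big(q(E)+c\,p(E)\big)D_s.
\end{equation}
For $v,x\in\G(\Sigma)$ with $C(v)\leq0$ and $C(x)=1$, put
$$E(v,x)=D_v-C(v)D_x\in C^\perp.$$
Finally, by \eqref{pair} for the vertex $q$, we can fix $x_0,v_0$ with $q(x_0)=q(v_0)=0$ and
$$(C,r)(x_0)=(1,-l),\quad(C,r)(v_0)=(-k,1)\qquad(k,l\in\Z_{>0},\ kl>1).$$

\begin{Lem}\label{height}
The following hold for $E=E(v,x)$.
\begin{enumerate}
\item[{\rm(i)}] We have $h(E)\leq1$. If $h(E)=1$, then $p(E)\leq0$.
\item[{\rm(ii)}] If $p(E)\leq0$ and $q(E)\leq0$, then $h(E)=1$.
\item[{\rm(iii)}] If $h(E)=1$ and $C(v)<0$, then $p(E(v_0,x))\leq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{edge}, there is $t\in\{a,a',s\}$ such that $E_t=1$ and $B-B_tE$ has nonnegative coordinates. Since $B_t\geq1$, so does $B-E$. Now (i) and (ii) follow from \eqref{expand}.

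The classes $C$ and $q$ vanish on $E(v_0,x_0)$, and $r$ takes the value $1-kl<0$ on it. Since $\{C,q\}$ is an edge, $p$ is also negative on it. So $h(E(v_0,x_0))=1$ by (ii). Put $\theta=h(D_x-D_{x_0})$. Under the assumption of (iii), we have
$$h(E(v_0,x))=1+k\theta\quad\text{and}\quad h(E(v,x_0))=1+C(v)\theta.$$
Both are at most $1$ by (i), so $\theta=0$. Apply (i) to $E(v_0,x)$.
\end{proof}

We now reach a contradiction in each of two cases.

\bigskip
\noindent(I) $\#\F=3$.
\medskip

Here $r=p$. By \eqref{pair} for the vertex $p$, there are $x,v$ with $p(x)=p(v)=0$, $(C,q)(x)=(1,-l')$ and $(C,q)(v)=(-k',1)$, where $k',l'>0$. Then $p(E(v,x))=0$ and $q(E(v,x))=1-k'l'\leq0$. So $h(E(v,x))=1$ by Lemma \ref{height} (ii). But $p(E(v_0,x))=r(v_0)=1$, which contradicts (iii).

\bigskip
\noindent(II) $\#\F\geq4$.
\medskip

We can choose the consecutive vertices $p,C,q,r$ so that $\{p,C\}$ is marked by some $s$ and $\{q,r\}$ is marked by some $s'$. Indeed, if there is an unmarked edge, take it as $\{C,q\}$. Otherwise any choice works.

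By convexity, there is a relation $\alpha p+\gamma q=\beta C+\delta r$ with positive coefficients. Evaluating it on $s$ and $s'$, we get $\gamma=\delta$ and $\alpha=\beta$. Evaluating it on $D_a+cD_s$, we see that $\alpha/\delta$ is an integer. Reversing the order of the four vertices, we see that $\delta/\alpha$ is also an integer. Thus
\begin{equation}\label{square}
p+q=C+r.
\end{equation}

Suppose that there is a fifth vertex $C'$. Since $C'(s)=C'(s')=1$, we have $C'=C+q+\kappa(p-C)$ for some $\kappa\in\R$. Let $s''$ mark an edge through $C'$. At most one of $p,C,q,r$ vanishes on $s''$, and the others take the value $1$. By \eqref{square}, all four take the value $1$. Then $C'(s'')=2$, which is absurd. So the polygon is a quadrilateral.

By Lemma \ref{marked}, the class $r$ has a base $\{v,v',s'\}$ with
$$(q,p)(v)=(1,-c'),\quad(q,p)(v')=(-b',1),\quad B=b'D_v+D_{v'}+(b'c'-1)D_{s'}.$$
By \eqref{square}, we have $C(v)=1-c'$ and $C(v')=1-b'$. Hence
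$$B=b'E(v,s')+E(v',s').$$
Since $p(E(v',s'))=b'>0$, Lemma \ref{height} (i) gives $h(E(v',s'))\leq0$. As $h(B)=1$, we get $h(E(v,s'))=1$. On the other hand, \eqref{square} gives $p(v_0)=1-k$, so $p(E(v_0,s'))=1$. Therefore $C(v)=0$ by Lemma \ref{height} (iii). Thus $c'=1$ and
$$(p,C,q,r)(v)=(-1,0,1,0).$$
The same argument with $(q,r,p,C)$ in place of $(p,C,q,r)$ gives $c=1$ and
$$(p,C,q,r)(a)=(1,0,-1,0).$$
Then $\F$ vanishes on $D_a+D_v$, which contradicts Lemma \ref{support}. This completes the proof of Proposition \ref{key}.\qed

\begin{Def}
A smooth projective toric variety $X$ has {\em property $(\ast)$} if the following holds. For every orbit closure $V\subset X$, including $X$, and every nef divisor $B\neq0$ on $V$, there is a sum $D_J$ of one or two distinct toric prime divisors of $V$ such that $B-D_J$ is nef and $L-D_J$ is nef for every ample divisor $L$ on $V$.
\end{Def}

By a {\em toric bundle} $\pi:X\to Z$ with fiber $Y$, we mean an equivariant locally trivial fiber bundle. Its cones are the sums of a cone of $Y$ and a lifted cone of $Z$.

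\begin{Prop}\label{star}
Let $X$ be a smooth projective toric variety.
\begin{enumerate}
\item If $\rho\leq4$, then $X$ has property $(\ast)$.
\item If $X$ is a toric bundle whose fiber and base have property $(\ast)$, then so does $X$.
\end{enumerate}
\end{Prop}

\begin{proof}
The Picard number of an orbit closure is at most $\rho$. So the first assertion follows from Proposition \ref{key}.

For the second, an orbit closure in $X$ is a toric bundle whose fiber and base are orbit closures in $Y$ and $Z$. So we may assume $V=X$. If $B|_Y\neq0$, take $J$ for $B|_Y$. A primitive collection of $X$ is either one of $Y$ or the lift of one of $Z$. In the first case, its relation is an effective class in a fiber. In the second case, $D_J$ has nonpositive degree on its relation. Hence $B-D_J$ and $L-D_J$ are nef.

If $B|_Y=0$, then $B=\pi^*B'$ for a nef divisor $B'\neq0$. Take $J$ for $B'$ and use $\pi^*D_J$. Every invariant curve lies in a fiber or in an invariant section, so $L-\pi^*D_J$ is nef.
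\end{proof}

\section{Unimodular coverings}\label{coversec}

In this section, we use property $(\ast)$ to peel layers off a polytope. Layers along facets are also used for $3$-folds in \cite{cl}. For nef divisors $B_1,\ldots,B_k$ on $X$, put
$$K(B_1,\ldots,B_k)=\Big\{(u,\lambda)\in\R_{\geq0}^{\G(\Sigma)}\times\R_{\geq0}^k\ \Big|\ \sum u_xD_x=\sum\lambda_iB_i\Big\}.$$
This is the cone over the Cayley polytope of $P(B_1),\ldots,P(B_k)$. A cone is {\em unimodular} if it is generated by a part of a basis of the lattice.

\begin{Prop}\label{covering}
If $X$ has property $(\ast)$, then $K=K(B_1,\ldots,B_k)$ is a union of unimodular cones whose generators satisfy $\sum\lambda_i=1$.
\end{Prop}

\begin{proof}
We use induction on $\dim X$, and then on the sum of the degrees of the $B_i$ with respect to an ample divisor. If all the $B_i$ are zero, then $K=\{0\}\times\R_{\geq0}^k$. So assume $B_1\neq0$. Take $J$ for $B_1$, and let $1_J$ be its characteristic vector. For $(u,\lambda)\in K$, let $\mu$ be the least of $\lambda_1$ and the $u_x$ with $x\in J$.

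If $\mu=\lambda_1$, then $(u,\lambda)$ lies in the image of $K(B_1-D_J,B_2,\ldots,B_k)$ under the lattice automorphism $(u',\lambda)\mapsto(u'+\lambda_11_J,\lambda)$. This image lies in $K$, and the second induction applies.

Otherwise $\mu=u_a$ for some $a\in J$. Then $(u-\mu1_J,\lambda_1-\mu,\lambda_2,\ldots,\lambda_k,\mu)$ lies in the face $\{u'_a=0\}$ of $K(B_1,\ldots,B_k,B_1-D_J)$. Since these $k+1$ divisors are nef, this face is lattice isomorphic to the cone of their restrictions to $D_a$. So the first induction applies to it. The map
$$(u',\lambda'_1,\ldots,\lambda'_k,\mu)\longmapsto(u'+\mu1_J,\lambda'_1+\mu,\lambda'_2,\ldots,\lambda'_k)$$
is an isomorphism from the lattice $\{u'_a=0\}$ onto $\Z^{\G(\Sigma)}\times\Z^k$. It sends the face into $K$ and preserves the sum of the $\lambda$-coordinates. This proves the assertion.
\end{proof}

\section{Koszulness}\label{koszulsec}

Fix an ample divisor $L$ on $X$ and put $R=R(X,L)$. For an orbit closure $V$ and a nef divisor $B$ on $V$, consider the graded $R$-modules
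$$M(V,B)=\bigoplus_{k\geq0}H^0(V,B+kL)\quad\text{and}\quad R_V=M(V,0).$$
They have bases consisting of monomials in the Cox coordinates $z_x$ of $V$. Since $B$ is nef, the restriction of $M(V,B)$ to a smaller orbit closure is surjective. Its kernel is spanned by the monomials which vanish there.

We call a nonnegatively graded $R$-module $M$ {\em $n$-linear} if $\Tor_i^R(M,\C)_j=0$ for $i\leq n$ and $j>i$. Thus $M$ has a linear free resolution if and only if it is $n$-linear for all $n$.

The induction below is modelled on the Koszul filtrations of Conca-Trung-Valla \cite{ctv}. To treat the case $\#J=2$, we use the fact that the ring of a face is an algebra retract (compare Herzog \cite{herzog}).

\begin{Prop}\label{linear}
If $X$ has property $(\ast)$, then every $M(V,B)$ has a linear free resolution over $R$.
\end{Prop}

\begin{proof}
We may assume the assertion for the varieties of smaller dimension than $X$. We prove by induction on $n$ that all the $M(V,B)$ are $n$-linear. There is nothing to prove for $n=-1$.

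First consider $B=0$. Let $D_J\neq0$ be a reduced toric divisor on $V$ such that $L-D_J$ is nef. The monomials divisible by $\prod_{x\in J}z_x$ span an ideal of $R_V$, and we get an exact sequence
\begin{equation}\label{ideal}
0\longrightarrow M(V,L-D_J)(-1)\longrightarrow R_V\longrightarrow R_{V,J}\longrightarrow0.
\end{equation}
The module $M(V,L-D_J)$ is $(n-1)$-linear. So $R_{V,J}$ is $n$-linear if $R_V$ is. This applies to every $J=\{x\}$, and then $R_{V,J}=R_{D_x}$. Starting from $R_X=R$, we see that all the $R_V$, and hence all the $R_{V,J}$ in \eqref{ideal}, are $n$-linear.

For $B\neq0$, we use induction on $\dim V$, and then on the degree of $B$ with respect to $L$. Take $J$ as in $(\ast)$. Multiplication by $\prod_{x\in J}z_x$ gives an exact sequence
$$0\longrightarrow M(V,B-D_J)\longrightarrow M(V,B)\longrightarrow Q\longrightarrow0,$$
so it suffices to show that $Q$ is $n$-linear. If $J=\{x\}$, then $Q=M(D_x,B)$ and we are done.

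Let $J=\{x,y\}$. Let $S\subset R_V$ and $N\subset M(V,B)$ be spanned by the monomials which involve neither $z_x$ nor $z_y$. Then $S$ is a subring, and $N$ is an $S$-submodule. They are also quotients of $R_V$ and $M(V,B)$, respectively. Comparing the monomial bases, we get exact sequences of $R_V$-modules
\begin{gather*}
0\longrightarrow R_{V,J}\longrightarrow R'\longrightarrow S\longrightarrow0,\qquad R'=R_{D_x}\oplus R_{D_y},\\
0\longrightarrow Q\longrightarrow M'\longrightarrow N\longrightarrow0,\qquad M'=M(D_x,B)\oplus M(D_y,B).
\end{gather*}

The module $N$ has a linear free resolution $F_\bullet$ over $S$. Indeed, if $W=D_x\cap D_y$ is nonempty, then $S=R(W,L)$ and $N=M(W,B)$, and we use the assertion for $W$. If $W$ is empty, then the two corresponding facets of the polytope of any ample divisor are disjoint. So $S=\C$ and $N$ is concentrated in degree zero.

Tensor the first sequence with $F_\bullet$ over $S$. The multiplication $R_V\otimes_SN\to M(V,B)$ gives a commutative diagram of complexes of $R$-modules with exact rows
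$$\begin{array}{ccccccccc}
0&\longrightarrow&R_{V,J}\otimes_SF_\bullet&\longrightarrow&R'\otimes_SF_\bullet&\longrightarrow&F_\bullet&\longrightarrow&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\longrightarrow&Q&\longrightarrow&M'&\longrightarrow&N&\longrightarrow&0.
\end{array}$$
The right vertical arrow is a quasi-isomorphism. Write $\Tor_i(\,\cdot\,)$ for $\Tor_i^R(\,\cdot\,,\C)$, taken in the sense of hyperhomology for complexes. The two long exact sequences combine into exact sequences
$$\Tor_i(R_{V,J}\otimes_SF_\bullet)\longrightarrow\Tor_i(Q)\oplus\Tor_i(R'\otimes_SF_\bullet)\longrightarrow\Tor_i(M').$$
Let $i\leq n$. The last term vanishes in degrees greater than $i$ by the induction on $\dim V$. The module $R_{V,J}\otimes_SF_m$ is a sum of copies of $R_{V,J}(-m)$, and $R_{V,J}$ is $n$-linear because $L-D_J$ is nef. So each $\Tor_{i-m}(R_{V,J}\otimes_SF_m)$ vanishes in degrees greater than $i$, and hence so does the first term. Therefore $Q$ is $n$-linear.
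\end{proof}

We can now state the main theorem.

\begin{Thm}\label{main}
Let $X$ be a smooth projective toric variety of Picard number at most four. More generally, let $X=X_m\to\cdots\to X_1\to X_0=\{\mathrm{pt}\}$ be a sequence of smooth projective toric bundles whose fibers have Picard number at most four. Then the following hold.
\begin{enumerate}
\item For every ample divisor $L$, the ring $R(X,L)$ is Koszul. For every nef divisor $B$, the module $\bigoplus_{k\geq0}H^0(X,B+kL)$ has a linear free resolution over it.
\item The polytope of every nef divisor is a union of unimodular simplices. So is the Cayley polytope of any finite family of nef divisors.
\end{enumerate}
In particular, $L$ embeds $X$ as a projectively normal variety whose ideal is generated by quadrics, and $H^0(X,A)\otimes H^0(X,B)\to H^0(X,A+B)$ is surjective for all nef divisors $A$ and $B$.
\end{Thm}

\begin{proof}
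By Proposition \ref{star}, $X$ has property $(\ast)$. The irrelevant ideal of $R(X,L)$ is $M(X,L)(-1)$, so the first assertion follows from Proposition \ref{linear}. The second is Proposition \ref{covering}. Finally, by the same proposition, a lattice point $(u,1,1)\in K(A,B)$ is a sum of two lattice points $(u',1,0)$ and $(u'',0,1)$ of $K(A,B)$. This gives the surjectivity.
\end{proof}

\begin{Rem}
Two divisors are sometimes needed in Proposition \ref{key}, for example when $B$ is a conic class on the del Pezzo surface of degree six. The proposition fails for $\rho=6$. Indeed, on the surface with the generators $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ and $\pm(1,-1)$, the segments from the origin to $(1,1)$ and to $(1,-1)$ are polytopes of nef divisors, and the lattice point $(1,0)$ of their sum does not decompose. We do not know whether the proposition holds for $\rho=5$, nor whether the coverings in Theorem \ref{main} can be chosen to be triangulations.
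\end{Rem}

\end{document}
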